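# FAMILIES OF BRICKS FROM NON-RIGID g-VECTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite dimensional algebra over an algebraically closed field and $\theta\in K_0(\operatorname{proj}A)$. We show that either $\theta$ is the class of a two-term presilting complex, or there are infinitely many $\theta$-stable $A$-modules with the same dimension vector. This proves the second brick-Brauer–Thrall conjecture for every algebra whose $g$-vector fan misses a rational point. It also shows that the stable form of that conjecture is equivalent to Demonet's conjecture for every algebra, which Pfeifer had proved for $E$-tame algebras. The stable modules are obtained from a noncommutative rational invariant of projective presentations.

## Introduction

Bricks, the modules whose endomorphism ring is a division ring, connect the representation theory of finite dimensional algebras with torsion theory, stability conditions and moduli spaces, see for example [K, DIJ, BST]. A basic problem is to decide when they occur in infinite families. Throughout, $k$ is an algebraically closed field of arbitrary characteristic and $A$ is a finite dimensional $k$-algebra. The *second brick-Brauer–Thrall conjecture* of Mousavand [M] and Schroll, Treffinger and Valdivieso [STV] is the following.

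**Conjecture B 0.1.** *If $A$ has infinitely many bricks, then it has infinitely many bricks of the same dimension.*

An element $\theta=[P_0]-[P_1]$ of $K_0(\operatorname{proj}A)$, also called a $g$-vector, defines the additive function
$$\theta(M)=\dim\operatorname{Hom}_A(P_0,M)-\dim\operatorname{Hom}_A(P_1,M).$$
Following King [K], a module $M\neq0$ is *$\theta$-stable* if $\theta(M)=0$ and $\theta(N)<0$ for all non-zero proper submodules $N$. The $\theta$-stable modules are bricks, and there are no non-zero maps between non-isomorphic ones. The *stable form* of Conjecture B, stated in [P], asks that the bricks in the family be $\theta$-stable for a single $\theta$.

We call $\theta$ *rigid* if it is the class of a two-term complex $U$ of finitely generated projective modules that is presilting, meaning $\operatorname{Hom}(U,U[1])=0$ in the homotopy category. The rigid elements are the lattice points of the $g$-vector fan of $A$. By [DIJ] and [A], this fan covers $K_0(\operatorname{proj}A)\otimes\mathbb R$ exactly when $A$ has finitely many bricks. Demonet [D] asked whether it is enough to cover the lattice points.

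**Conjecture D 0.2.** *If $A$ has infinitely many bricks, then some $\theta\in K_0(\operatorname{proj}A)$ is not rigid.*

Pfeifer [P] showed that the stable form of Conjecture B implies Conjecture D. He proved the converse for the $E$-tame algebras of Asai and Iyama [AI], over which two general presentations of the same class have no extensions with each other. For arbitrary algebras, Mousavand and Paquette [MP2] showed that infinitely many bricks force infinitely many bricks that are not $\tau$-rigid; this gives no bound on their dimensions. We refer to [MP1] for a survey. What is missing to pass from Conjecture D to Conjecture B is an answer to the following question.

**Question 0.3.** *Does every non-rigid $g$-vector give rise to infinitely many bricks of the same dimension?*

Our main result gives a positive answer for all algebras. The bricks can be chosen stable for the given $g$-vector.

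**Theorem 0.4.** *The following are equivalent for $\theta\in K_0(\operatorname{proj}A)$:*

*(1) $\theta$ is rigid.*

*(2) There are only finitely many $\theta$-stable modules.*

*(3) Only finitely many $\theta$-stable modules $M$ satisfy $\operatorname{Ext}^1_A(M,M)\neq0$.*

*(4) There are only finitely many $\theta$-stable modules of each dimension vector.*

The new implication is (4) $\Rightarrow$ (1). It has the following consequence.

**Theorem 0.5.** *The stable form of Conjecture B holds for every algebra that has a non-rigid $g$-vector, and in particular for every algebra whose $g$-vector fan is not dense. For each algebra, Conjecture D is equivalent to the stable form of Conjecture B, and thus implies Conjecture B.*

We do not prove Conjecture D. By Theorem 0.5, a counterexample to Conjecture B would need an incomplete $g$-vector fan that contains every rational point.

The proof has three steps. In Section 1 we reduce a projective presentation until the first continuous parameter appears. This is a form of Belitskii's algorithm, see Sergeichuk [S], and is close to the reduction of lift categories by Crawley-Boevey [CB]. In Section 2 we show that the parameter is a noncommutative rational function of the presentation, and we derive from it a family of traces on algebras of bounded dimension. In Section 3 we turn these algebras into $A$-modules and separate their stable factors by determinants, as for the semi-invariants of Schofield [Sch].

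## 1. The first parameter of a bimodule

All unadorned tensor products are over $k$. In this section and the next, $\Gamma$ is a finite dimensional algebra and $V$ is a finite dimensional $\Gamma$-bimodule on which $k$ acts centrally. We write $[g,v]=gv-vg$ for $g\in\Gamma$ and $v\in V$, and we assume that
$$[\Gamma,v]\neq V\quad\text{for all }v\in V. \tag{1}$$
For any $k$-algebra $R$, the space $V\otimes R$ is a bimodule over $\Gamma\otimes R$, and we identify $v\in V$ with $v\otimes1$. Two elements $y,y'\in V\otimes R$ are *conjugate* if $y'=hyh^{-1}$ for a unit $h$ of $\Gamma\otimes R$.

**Proposition 1.1.** *There are an element $w\in V$, an integer $r\geq0$, unital subalgebras $\Gamma=\Gamma_0\supseteq\dots\supseteq\Gamma_r$ and subspaces $V=V_0\supseteq\dots\supseteq V_{r+1}$ with the following properties.*

*(a) For $0\leq i\leq r$, both $V_i$ and $V_{i+1}$ are $\Gamma_i$-subbimodules of $V$, and $[\Gamma_i,w]\subseteq V_i$.*

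*(b) For $0\leq i<r$, we have $[\Gamma_i,w]+V_{i+1}=V_i$ and $\Gamma_{i+1}=\{g\in\Gamma_i\mid [g,w]\in V_{i+1}\}$.*

*(c) We have $[\Gamma_r,w]\subseteq V_{r+1}$, and $V_r/V_{r+1}\cong\operatorname{End}_k(S)$ as $\Gamma_r$-bimodules for a simple left $\Gamma_r$-module $S$.*

*Proof.* We start with $w=0$, $\Gamma_0=\Gamma$ and $V_0=V$. Suppose that $w$, $\Gamma_0,\dots,\Gamma_i$ and $V_0,\dots,V_i$ have been chosen so that (a) and (b) hold for all indices below $i$, and so that $V_i$ is a $\Gamma_i$-subbimodule containing $[\Gamma_i,w]$. These conditions are preserved when we add an element $u\in V_i$ to $w$. Indeed, $[\Gamma_j,u]\subseteq V_{j+1}$ for $j<i$, and $[\Gamma_i,u]\subseteq V_i$.

By (b) we have $V=[\Gamma,w]+V_i$, so $V_i\neq0$ by (1). Let $V_{i+1}$ be a maximal $\Gamma_i$-subbimodule of $V_i$. As $k$ is algebraically closed, we can identify
$$V_i/V_{i+1}=\operatorname{Hom}_k(S',S)$$
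for simple left $\Gamma_i$-modules $S$ and $S'$. The radical $J$ of $\Gamma_i$ annihilates this quotient on both sides. Consider the derivation
$$\delta:\Gamma_i\to V_i/V_{i+1},\qquad g\mapsto[g,w]+V_{i+1}.$$
Its restriction to $J$ is a homomorphism of bimodules. Hence $\delta$ is surjective if $\delta(J)\neq0$.

Assume that $\delta(J)=0$. Then $\delta$ factors through the separable algebra $\Gamma_i/J$, so it is inner. After adding an element of $V_i$ to $w$ we may assume $\delta=0$. If $S\cong S'$, we put $r=i$ and stop, since (c) holds. If $S\not\cong S'$, then $\Gamma_i$ maps onto $\operatorname{End}_k(S)\times\operatorname{End}_k(S')$. In this case we add to $w$ an element of $V_i$ whose class $f:S'\to S$ is injective or surjective. The image of the new derivation $\delta$ is
$$\operatorname{End}_k(S)f+f\operatorname{End}_k(S')=\operatorname{Hom}_k(S',S).$$

Thus, unless we have stopped, $\delta$ is surjective. Put $\Gamma_{i+1}=\ker\delta$. This is a unital subalgebra, and $V_{i+1}$ is a $\Gamma_{i+1}$-subbimodule containing $[\Gamma_{i+1},w]$. So we can repeat the step. The spaces $V_i$ are non-zero and strictly decreasing, so the process must stop. □

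We fix these data and a basis of $S$, and put $d=\dim S$. For $x\in V_r\otimes R$, we denote by $\bar x$ its image in $\operatorname{End}_k(S)\otimes R=M_d(R)$.

**Lemma 1.2.** *Let $R$ be a $k$-algebra and $x,y\in V_r\otimes R$. If $w+x$ and $w+y$ are conjugate, then the matrices $\bar x$ and $\bar y$ are conjugate under $GL_d(R)$.*

*Proof.* Let $h$ be a unit with $h(w+x)=(w+y)h$, that is,
$$[h,w]=yh-hx. \tag{2}$$
Suppose that $h\in\Gamma_i\otimes R$ with $i<r$. Since $V_r\subseteq V_{i+1}$, the right hand side of (2) lies in $V_{i+1}\otimes R$ by (a). Then $h\in\Gamma_{i+1}\otimes R$ by (b). By induction $h\in\Gamma_r\otimes R$. Interchanging $x$ and $y$ gives $h^{-1}\in\Gamma_r\otimes R$ as well.

Therefore $h$ acts on $S\otimes R$ by an invertible matrix $h_S$. Reducing (2) modulo $V_{r+1}\otimes R$ and using (c), we get $\bar yh_S=h_S\bar x$. □

Next we bring a generic element near $w$ into the form $w+x$. Let $a_1,\dots,a_l$ be a basis of $V$. Let $\mathcal R$ be the algebra of *rational series* in noncommuting variables $X_1,\dots,X_l$. This is the smallest subalgebra of $k\langle\langle X_1,\dots,X_l\rangle\rangle$ that contains the variables and is closed under inverting series with non-zero constant term. It is a local ring, and its maximal ideal $\mathcal R^+$ consists of its elements with constant term zero. Put
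$$\mathbf z=\sum_j a_j\otimes X_j\in V\otimes\mathcal R^+.$$

**Lemma 1.3.** *There is an element $\mathbf x\in V_r\otimes\mathcal R^+$ such that $w+\mathbf z$ and $w+\mathbf x$ are conjugate in $V\otimes\mathcal R$.*

*Proof.* Let $i<r$ and $z\in V_i\otimes\mathcal R^+$. It suffices to conjugate $w+z$ into $w+V_{i+1}\otimes\mathcal R^+$. By (b) there is a subspace $H\subseteq\Gamma_i$ that $g\mapsto[g,w]$ maps isomorphically onto $V_i/V_{i+1}$. Consider
$$H\otimes\mathcal R\to(V_i/V_{i+1})\otimes\mathcal R,\qquad h\mapsto[h,w]+hz.$$
This is a homomorphism of free left $\mathcal R$-modules of finite rank, and it is bijective modulo $\mathcal R^+$. As $\mathcal R$ is local, it is bijective. So there is $h\in H\otimes\mathcal R^+$ with
$$y:=[h,w]+hz+z\in V_{i+1}\otimes\mathcal R^+.$$

Left and right multiplication by $1+h$ on $\Gamma_i\otimes\mathcal R$ are the identity modulo $\mathcal R^+$. Hence they are bijective too, and $1+h$ is a unit of $\Gamma_i\otimes\mathcal R$. From $(1+h)(w+z)=w(1+h)+y$ we obtain
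$$(1+h)(w+z)(1+h)^{-1}=w+y(1+h)^{-1}.$$
The last summand lies in $V_{i+1}\otimes\mathcal R^+$ by (a). □

## 2. Rational invariants and traces

The Kleene–Schützenberger theorem, see [BR, Chapter 1], says that every rational series has the form $\lambda(1+\sum_jZ_jX_j)^{-1}\mu$, where $\lambda$ is a row, $\mu$ is a column and the $Z_j$ are square matrices, all over $k$. We apply this to the entries of $\bar{\mathbf x}\in M_d(\mathcal R^+)$ and take block diagonal sums. This gives an integer $N$, a linear map $Z:V\to M_N(k)$ and constant matrices $Q$, $Q'$ with
$$\bar{\mathbf x}=Q(1+Z(\mathbf z))^{-1}Q'.$$
Here and below, a linear map defined on $V$ is extended to $V\otimes R$ by tensoring with $R$.

Comparing constant terms gives $QQ'=0$. Define the linear map $D:V\to M_{N\times d}(k)$ by $D(v)=-Z(v)Q'$. Since $(1+Z(\mathbf z))^{-1}=1-(1+Z(\mathbf z))^{-1}Z(\mathbf z)$, we have
$$\bar{\mathbf x}=Q(1+Z(\mathbf z))^{-1}D(\mathbf z). \tag{3}$$
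For $c\in k$, define the linear map
$$Z_c:V\to M_N(k),\qquad Z_c(v)=Z(v)+cD(v)Q.$$
Note that $N$ does not depend on $c$.

Let $O$ be a finite dimensional commutative local $k$-algebra with maximal ideal $\mathfrak n$, and let $m\geq1$. For $z\in V\otimes M_m(\mathfrak n)$ we put
$$p_c(z)=\frac{\det(1+Z_c(z))}{\det(1+Z(z))}\in O,$$
where the determinants are those of $Nm\times Nm$ matrices over $O$.

**Lemma 2.1.** *Let $z,z'\in V\otimes M_m(\mathfrak n)$.*

*(1) If $w+z$ and $w+z'$ are conjugate in $V\otimes M_m(O)$, then $p_c(z)=p_c(z')$.*

*(2) If $z\in V_r\otimes M_m(\mathfrak n)$, then $p_c(z)=\det(1+c\bar z)$.*

*Proof.* Write $z=\sum_ja_j\otimes z_j$. Since $M_m(\mathfrak n)$ is nilpotent, the substitution $X_j\mapsto z_j$ defines an algebra homomorphism $\mathcal R\to M_m(O)$. Let $x(z)\in V_r\otimes M_m(\mathfrak n)$ be the image of $\mathbf x$. By Lemma 1.3, $w+z$ is conjugate to $w+x(z)$. Using (3) and the identity $\det(1+XY)=\det(1+YX)$, we find
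$$\det\big(1+c\,\overline{x(z)}\big)=\det\big(1+c(1+Z(z))^{-1}D(z)Q\big)=p_c(z).$$
Now apply Lemma 1.2 to $x(z)$ and $x(z')$ for (1), and to $x(z)$ and $z$ for (2). □

Let $T=\bigoplus_{n\geq1}V^{\otimes n}$ be the tensor algebra without unit. The maps $Z$ and $Z_c$ extend to multiplicative linear maps $T\to M_N(k)$, denoted by the same letters. Define
$$\tau_c:T\to k,\qquad\tau_c(u)=\operatorname{tr}Z_c(u)-\operatorname{tr}Z(u).$$
Then $\tau_c$ is invariant under cyclic permutations of the tensor factors. The two parts of Lemma 2.1 translate into the next two lemmas.

**Lemma 2.2.** *For $g\in\Gamma$, $n\geq1$ and $v_1,\dots,v_n\in V$, the map $\tau_c$ vanishes on*
$$u=[g,w]\otimes v_1\otimes\dots\otimes v_n\;-\;(gv_1)\otimes v_2\otimes\dots\otimes v_n\;+\;v_1\otimes\dots\otimes v_{n-1}\otimes(v_ng).$$

*Proof.* Take $O=k[\varepsilon,t]/(\varepsilon^2,t^{n+1})$ and $m=n+1$. We index the matrix units $e_{i,j}$ by $\mathbb Z/(n+1)$. Put
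$$z=t\sum_{i=1}^nv_i\otimes e_{i,i+1}.$$
Conjugating $w+z$ by $1+\varepsilon g\otimes e_{0,1}$ gives $w+z+\varepsilon y$, where
$$y=[g,w]\otimes e_{0,1}+t\,gv_1\otimes e_{0,2}-t\,v_ng\otimes e_{n,1}.$$

Let $Y$ be $Z$ or $Z_c$. The block matrix $Y(z)$ is strictly upper triangular for the order $1,2,\dots,n,0$. So $\det(1+Y(z))=1$, and in particular $p_c(z)=1$. The blocks of $(1+Y(z))^{-1}$ in the positions $(1,0)$, $(2,0)$ and $(1,n)$ are respectively
$$(-t)^nY(v_1)\cdots Y(v_n),\qquad(-t)^{n-1}Y(v_2)\cdots Y(v_n),\qquad(-t)^{n-1}Y(v_1)\cdots Y(v_{n-1}),$$
where an empty product is the identity. It follows that
$$\det(1+Y(z+\varepsilon y))=1+\varepsilon\operatorname{tr}\big((1+Y(z))^{-1}Y(y)\big)=1+\varepsilon(-t)^n\operatorname{tr}Y(u).$$
Thus $p_c(z+\varepsilon y)=1+\varepsilon(-t)^n\tau_c(u)$. By Lemma 2.1 (1) this equals $1$, so $\tau_c(u)=0$. □

We now fix $s\in V_r$ such that $\bar s\in\operatorname{End}_k(S)$ is an idempotent of rank one.

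**Lemma 2.3.** *We have $\tau_c(s^{\otimes n})=c^n$ for all $n\geq1$.*

*Proof.* Apply Lemma 2.1 (2) with $m=1$, $O=k[t]/(t^{N+2})$ and $z=ts$. This gives
$$\det(1+tZ_c(s))=(1+ct)\det(1+tZ(s)).$$
Both sides have degree at most $N+1$, so the equality holds in $k[t]$. Hence, up to zeros and counted with multiplicity, the eigenvalues of $Z_c(s)$ are those of $Z(s)$ together with $c$. The claim follows by summing their $n$-th powers. □

## 3. Stable modules

From now on, $A$-modules are finite dimensional right modules and are counted up to isomorphism. Let $P_0$ and $P_1$ be projective modules and $\theta=[P_0]-[P_1]$. For a map $v:P_1\to P_0$, put
$$\mathcal W(v)=\{M\mid\operatorname{Hom}_A(v,M):\operatorname{Hom}_A(P_0,M)\to\operatorname{Hom}_A(P_1,M)\text{ is bijective}\}.$$
This class is closed under extensions by the five lemma. We recall the following standard observation.

**Lemma 3.1.** *Every module in $\mathcal W(v)$ has a filtration whose factors are $\theta$-stable and lie in $\mathcal W(v)$.*

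*Proof.* Let $0\neq M\in\mathcal W(v)$, so that $\theta(M)=0$. For a submodule $M'$, the map $\operatorname{Hom}_A(v,M')$ is injective. Thus $\theta(M')\leq0$, and in the case of equality both $M'$ and $M/M'$ lie in $\mathcal W(v)$. If $M$ is not stable, then equality holds for some non-zero proper submodule $M'$, and we conclude by induction on the dimension. □

We apply the previous sections to
$$\Gamma=\operatorname{End}_A(P_0)\times\operatorname{End}_A(P_1),\qquad V=\operatorname{Hom}_A(P_1,P_0),$$
with the actions $(g_0,g_1)v=g_0v$ and $v(g_0,g_1)=vg_1$. If $U$ is the two-term complex given by $v\in V$, then
$$\operatorname{Hom}(U,U[1])=V/[\Gamma,v].$$
So condition (1) holds whenever $\theta$ is not rigid. We assume this until the end of the proof of Theorem 3.4, and we keep the notation $w$, $s$, $N$, $T$ and $\tau_c$.

**Proposition 3.2.** *For each $c\in k\setminus\{0\}$ there are a unital algebra $F$ with $\dim F\leq2N^2$ and a linear map $\rho:V\to F$ such that:*

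*(a) $\rho(w)=1$.*

*(b) $\rho(g_0w)\rho(v)=\rho(g_0v)$ and $\rho(v)\rho(wg_1)=\rho(vg_1)$ for all $v\in V$ and $g_i\in\operatorname{End}_A(P_i)$.*

*(c) $\rho(s-cw)$ is not invertible.*

*Proof.* Let $I$ be the ideal of $T$ generated by all elements
$$g_0w\otimes v-g_0v\qquad\text{and}\qquad v\otimes wg_1-vg_1. \tag{4}$$
Let $u$ be a tensor product of elements of $V$, possibly the empty one. Lemma 2.2 with $g=(g_0,0)$ gives
$$\tau_c(g_0w\otimes v\otimes u)=\tau_c(g_0v\otimes u).$$
With $g=(0,g_1)$ it gives
$$\tau_c(wg_1\otimes u\otimes v)=\tau_c(u\otimes vg_1).$$
By cyclic invariance, these two identities imply $\tau_c(I)=0$.

Let $I'$ be the kernel of $(Z_c,Z):T\to M_N(k)\times M_N(k)$. It is an ideal of codimension at most $2N^2$, and $\tau_c(I')=0$. Put $F=T/(I+I')$ and let $\rho:V\to F$ be the canonical map. Then (b) holds by (4). Taking $g_0$ and $g_1$ to be the identities shows that $\rho(w)$ acts as the identity on both sides of the generators of $F$. This proves (a).

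The map $\tau_c$ is defined on $F$. Put $\sigma=\rho(s)$. By Lemma 2.3, we have $\tau_c(f(\sigma))=f(c)$ for every polynomial $f$ without constant term. Suppose that $\rho(s-cw)=\sigma-c$ is invertible. Since $F$ is finite dimensional, its inverse is $q(\sigma)$ for a polynomial $q$. Applying $\tau_c$ to the equation $\sigma=\sigma(\sigma-c)q(\sigma)$ gives $c=0$, a contradiction. This proves (c). □

**Proposition 3.3.** *For each $c\in k\setminus\{0\}$ there is an $A$-module $L_c$ with*
$$L_c\in\mathcal W(w),\qquad L_c\notin\mathcal W(s-cw),\qquad\dim L_c\leq4N^2\dim(P_0\oplus P_1).$$

*Proof.* Take $F$ and $\rho$ from Proposition 3.2. Put $P=P_0\oplus P_1$ and $\Lambda=\operatorname{End}_A(P)$. Define $\iota_i:P_i\to P_0$ and $\pi_i:P_1\to P_i$ by
$$\iota_0=1_{P_0},\qquad\iota_1=w,\qquad\pi_0=w,\qquad\pi_1=1_{P_1}.$$
For $f\in\Lambda$ with components $f_{ij}:P_j\to P_i$, set
$$\varphi(f)=\big(\rho(\iota_if_{ij}\pi_j)\big)_{i,j\in\{0,1\}}\in M_2(F).$$

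We claim that $\varphi$ is a homomorphism of algebras. It preserves the identity, since $\iota_i\pi_i=w$ for $i=0,1$. For multiplicativity we need
$$\rho(\iota_if\pi_j)\,\rho(\iota_jf'\pi_h)=\rho(\iota_iff'\pi_h)$$
for all $f:P_j\to P_i$ and $f':P_h\to P_j$. For $j=0$, this is the first identity of Proposition 3.2 (b) with $g_0=\iota_if$ and $v=f'\pi_h$. For $j=1$, it is the second identity with $v=\iota_if$ and $g_1=f'\pi_h$.

The space $Y=F\oplus F$ of row vectors is therefore a right $\Lambda$-module. Put $L_c=Y\otimes_\Lambda P$. Then $\dim L_c\leq4N^2\dim P$. As $P$ is a finitely generated projective $A$-module, there are isomorphisms of right $\Lambda$-modules
$$\operatorname{Hom}_A(P,L_c)\cong Y\otimes_\Lambda\operatorname{Hom}_A(P,P)\cong Y.$$
They identify both $\operatorname{Hom}_A(P_0,L_c)$ and $\operatorname{Hom}_A(P_1,L_c)$ with $F$. For $v\in V$, they identify $\operatorname{Hom}_A(v,L_c)$ with right multiplication by $\rho(v)$. By Proposition 3.2 (a) and (c), this map is bijective for $v=w$ and is not bijective for $v=s-cw$. □

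We can now answer Question 0.3.

**Theorem 3.4.** *If $\theta$ is not rigid, then $\mathcal W(w)$ contains infinitely many $\theta$-stable modules with the same dimension vector.*

*Proof.* Let $c\neq0$ and filter $L_c$ as in Lemma 3.1 with $v=w$. The class $\mathcal W(s-cw)$ is closed under extensions and does not contain $L_c$, so it fails to contain some factor $M_c$. This module is $\theta$-stable, lies in $\mathcal W(w)$, and has dimension at most $4N^2\dim(P_0\oplus P_1)$.

For a fixed module $M\in\mathcal W(w)$, we have $M\notin\mathcal W(s-cw)$ exactly when $c$ is an eigenvalue of
$$\operatorname{Hom}_A(w,M)^{-1}\circ\operatorname{Hom}_A(s,M).$$
So each isomorphism class occurs as $M_c$ for only finitely many $c$. Since $k$ is infinite, the modules $M_c$ form infinitely many isomorphism classes. Their dimensions are bounded independently of $c$, so infinitely many of them have the same dimension vector. □

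*Proof of Theorem 0.4.* Suppose that $\theta$ is the class of a two-term presilting complex. By [BST] and [Y], which build on [J], the $\theta$-semistable modules then form an abelian category equivalent to the module category of a finite dimensional algebra. Its simple objects are the $\theta$-stable modules, so (1) implies (2). Clearly (2) implies (3).

A module without selfextensions has an open orbit in its module variety by Voigt's lemma, see [G]. Thus there are only finitely many such modules of each dimension, and (3) implies (4). Finally, (4) implies (1) by Theorem 3.4. □

*Proof of Theorem 0.5.* By Theorem 0.4, the algebra $A$ has a non-rigid $g$-vector if and only if, for some $\theta$, it has infinitely many $\theta$-stable modules of the same dimension. These are the conclusions of Conjecture D and of the stable form of Conjecture B, and the two conjectures have the same hypothesis.

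If the $g$-vector fan is not dense, its complement contains a non-empty open set and hence a rational point. A positive multiple of this point is a lattice point outside the fan, which is not rigid. □

We record two cases in which a family of bricks can be detected from the Cartan matrix alone.

**Corollary 3.5.** *Assume that one of the following conditions holds.*

*(1) There are non-zero projective modules $P_0$ and $P_1$ with*
$$\dim\operatorname{Hom}_A(P_1,P_0)\geq\dim\operatorname{End}_A(P_0)+\dim\operatorname{End}_A(P_1).$$

*(2) The algebra $A$ is symmetric and its Cartan matrix is not positive definite.*

*Then there are infinitely many pairwise Hom-orthogonal bricks of the same dimension, each having a non-split selfextension.*

*Proof.* By Theorem 0.4 and Voigt's lemma, it is enough to produce infinitely many $\theta$-stable modules of the same dimension for some $\theta$.

(1) For each $v\in V$, the map $g\mapsto[g,v]$ kills the identity of $\Gamma$. Hence $\dim[\Gamma,v]<\dim\Gamma\leq\dim V$, and condition (1) of Section 1 holds. This condition is the only consequence of non-rigidity used in the proofs of Propositions 3.2 and 3.3 and Theorem 3.4. So these proofs give the required family.

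(2) The Cartan matrix $C$ is symmetric with integer entries and is not positive definite. So there is a non-zero $\theta\in K_0(\operatorname{proj}A)$ with $\theta^TC\theta\leq0$. Suppose that $\theta$ is the class of a two-term presilting complex $U$. Since $A$ is symmetric, $\operatorname{Hom}(U,U[-1])$ is dual to $\operatorname{Hom}(U,U[1])=0$. Therefore
$$\theta^TC\theta=\sum_i(-1)^i\dim\operatorname{Hom}(U,U[i])=\dim\operatorname{End}(U)>0,$$
a contradiction. So $\theta$ is not rigid and Theorem 3.4 applies. □

We close with a small example showing the invariant of Section 1.

**Example 3.6.** Let $A$ be the basic algebra with two indecomposable projective modules $P_0,P_1$ such that $\operatorname{End}_A(P_0)=k[a]/(a^2)$, $\operatorname{End}_A(P_1)=k[b]/(b^2)$, $\operatorname{Hom}_A(P_0,P_1)=0$, and $V=\operatorname{Hom}_A(P_1,P_0)$ has basis $w,aw,wb,awb$. In Proposition 1.1 we can take $r=3$ and
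$$V_1=\langle aw,wb,awb\rangle,\qquad V_2=\langle wb,awb\rangle,\qquad V_3=\langle awb\rangle,\qquad V_4=0.$$
Let $X_1,\dots,X_4$ correspond to the given basis, and put $Y_j=(1+X_1)^{-1}X_j$. Multiply $w+\mathbf z$ on the left by $(1+X_1)^{-1}$, then on the left by $1-a\otimes Y_2$, and then on the right by $1-b\otimes Y_3$. The result is
$$w+awb\otimes(Y_4-Y_2Y_3),$$
so we can take $\bar{\mathbf x}=Y_4-Y_2Y_3$ and $s=awb$.

For $\theta=[P_0]-[P_1]$, a family as in Theorem 3.4 is obtained by taking $\operatorname{Hom}_A(P_0,M_c)=\operatorname{Hom}_A(P_1,M_c)=k^2$, with $w$ acting as the identity and $a$, $b$ acting as
$$\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\c&0\end{pmatrix}\qquad(c\neq0).$$
These two matrices have no common invariant line, so $M_c$ is $\theta$-stable. The non-zero eigenvalue of $s$ on $M_c$ is $c$.
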